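\documentclass[aps,pre,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact Lyapunov exponents for hard disk systems in which a steady heat current removes chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Lyapunov spectrum of quasi-one-dimensional hard disks between deterministic thermal reservoirs has been described by an empirical rule, in which the equilibrium exponents are multiplied by a positive factor that grows with the heat current. Here the whole spectrum is derived for an attracting steady state of this system, and the rule is shown to fail there. Take any wall coupling $0<\epsilon<1$, any ratio of reservoir temperatures above four, and any sufficiently large particle number $N$ outside an explicit resonance. We prove that, for an open set of channel widths and of densities near close packing, an open set of initial conditions converges to a periodic orbit that conducts heat. Three of its exponents vanish and the other $4N-3$ are negative, although the isolated system is chaotic. In the close-packed limit the exponents are given by the roots of two explicit algebraic equations. They scale as the cube root of the heat current, and the long-wave position modes form doubly degenerate steps that are quadratic in the mode number. In the same limit, no periodic orbit can be linearly stable unless it carries heat from the hotter reservoir to the colder one.
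\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a many-particle system measure how quickly nearby trajectories separate or converge. Hard disks in a narrow channel, the quasi-one-dimensional (QOD) system \cite{TM03}, are a standard setting for their study, because the disks keep their order while their collisions remain dispersing. At equilibrium the exponents occur in pairs of opposite sign. The smallest of them form steps and belong to wave-like vectors, the hydrodynamic Lyapunov modes \cite{PH,EFPZ}, for which there are random matrix and kinetic theories \cite{EG,MM,WB}. The covariant vectors, which span the stable and unstable subspaces, can be computed by the method of Ginelli \emph{et al.}\ \cite{Gin}.

Less is known when heat flows. Taniguchi and Morriss \cite{TM07} coupled the QOD system to two reservoirs by a deterministic wall rule and observed its modes numerically. Its entropy production and phase space contraction were measured in Ref.~\cite{MT13}. The most complete Lyapunov analysis is that of Truant and Morriss \cite{TrM}. From simulations of 40 disks at high density they obtained
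\begin{equation}\label{rule}
\lambda^{(j)}_{J}=R_J\,\lambda^{(j)}_{\rm Eq},\qquad R_J\simeq0.91+0.42\,J^{1/2},
\end{equation}
where $J$ is the heat current, with an extra negative shift for the longitudinal modes and the energy mode. They proposed a scaling of this kind for general nonequilibrium states. They also asked how the loss of energy conservation affects the stable and unstable manifolds, and anticipated that hyperbolicity might break down far from equilibrium. In their runs, a larger current instead moved the conjugate manifolds towards orthogonality. To our knowledge, no attracting steady state of this model has been found analytically.

There are related results for other dynamics. Taniguchi, Dettmann and Morriss \cite{TDM} calculated the spectrum of an unstable periodic orbit of many disks at equilibrium. Stable orbits occur in the thermostatted Lorentz gas at strong fields \cite{LNRM}, and stable collision patterns occur for a few inelastic particles on a line \cite{CDKK}. Rom-Kedar and Turaev \cite{RT} constructed KAM-stable motions of any number of particles with smooth repulsive forces. The closest work is that of Chernov, Korepanov and Sim\'anyi \cite{CKS}, who showed that walls which twist the outgoing velocity can drive hard disks into stable regimes. Those walls conserve energy, and no heat flows.

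The purpose of this paper is to derive the spectrum, and its dependence on $J$, for a steady state of the Taniguchi--Morriss model that is actually reached from an open set of initial conditions. The particle number can be arbitrarily large and the wall coupling arbitrarily weak. The state has no unstable direction at all. This proves that the anticipated breakdown of hyperbolicity can occur, and it shows that Eq.~(\ref{rule}) is not general, either in its sign or in its power of $J$. The result concerns channels near one particular width and near close packing. All arguments are analytic.

\section{The nonequilibrium QOD System}\label{sec:system}

There are $N\ge2$ disks of unit mass and unit diameter. Their centres lie in $0\le x\le L_x$, and $y$ is periodic with period $L_y$. We write
\begin{equation}
L_y=2\sin\alpha,\qquad L_x=(N-1)\cos\alpha+\ell,\qquad \pi/6<\alpha<\pi/3 .
\end{equation}
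Only neighbouring disks can then collide. Their centres are at least $\cos\alpha$ apart in $x$, so $\ell$ is the free length and $\ell=0$ is close packing.

Collisions between disks are elastic. At a wall $p_y$ is unchanged, and a disk arriving with normal speed $u$ leaves with normal speed
\begin{equation}\label{wall}
u'=\epsilon p_I+(1-\epsilon)u,\qquad I=L,R .
\end{equation}
The reservoir temperatures are $T_I=p_I^2$ \cite{TM07}. The heat current $J$ is the mean energy entering through the left wall per unit time.

The dynamics commutes with translations and with uniform boosts in $y$. Periodicity and convergence are always understood in the frame in which the $y$ coordinate of the centre of mass is fixed. These two symmetries and the flow direction account for three zero exponents.

The steady state is described by
\begin{equation}\label{params}
h=\frac{p_L+p_R}{3},\qquad
\eta=\frac{\epsilon}{2-\epsilon}\,\frac{p_L-2p_R}{p_L+p_R},\qquad
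\Lambda=N\Big(1-\frac{\eta^2}{4}\Big)-\frac12-\frac1{4N}.
\end{equation}
Its exponents come from the \emph{position equation}
\begin{equation}\label{pos}
S(z)\equiv\frac{z^N+1}{z^N-1}+(1-\eta^2)\frac{z^{N-1}+1}{z^{N-1}-1}+(4-\eta^2)\frac{z+1}{z-1}=-\frac4\eta
\end{equation}
and the \emph{momentum equation}, in which $\gamma=1-\epsilon/2$,
\begin{equation}\label{mom}
(z-\gamma^2)z^{2N-1}-\gamma^2(z-1+\epsilon)(z+1)z^{N-1}-\frac{\epsilon^3}{4}z^N+(1-\epsilon)\gamma^2z-(1-\epsilon)^3=0 .
\end{equation}

\medskip
\noindent\textbf{Theorem.} \emph{Let $0<\epsilon<1$, and let $p_L,p_R\ge0$ be not both zero. Suppose that $1/N<|\eta|<1$ and that $N\eta$ is not an odd integer. There is an $\ell_0>0$ such that, for $0<\ell<\ell_0$ and $|L_y-\sqrt2|<\ell_0$, the system has a periodic orbit with $2N+1$ collisions per period and the following properties. Here $o(1)$ refers to $\ell\to0$, $L_y\to\sqrt2$.}
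\begin{enumerate}
\item[(i)] \emph{Its period and heat current are}
\begin{equation}\label{TJ}
\mathcal T=\frac{\ell}{h\Lambda}\,[1+o(1)],\qquad J=\frac{4\eta h^3\Lambda}{\ell}\,[1+o(1)] .
\end{equation}
\item[(ii)] \emph{Three Lyapunov exponents vanish. The others are $\mathcal T^{-1}[\ln|z|+o(1)]$, where $z$ runs, with multiplicity, over the $2N-2$ roots of Eq.~(\ref{pos}) and the $2N-1$ roots of Eq.~(\ref{mom}) other than $z=1$.}
\item[(iii)] \emph{If $\eta>0$, these $4N-3$ exponents are all negative, and the orbit attracts an open set of initial conditions at an exponential rate. If $\eta<0$, exactly $2N-2$ of them are positive.}
\end{enumerate}
\emph{The same $\ell_0$ serves for all nearby $\epsilon$, $p_L$, $p_R$, and the orbit and its exponents depend continuously on the parameters.}
\medskip

If $T_L>4T_R$ then $0<\eta<1$ for every $\epsilon$, so the attracting case applies to every $N>1/\eta$ that avoids the resonance. The conditions on the reservoirs are mild. For $N=40$ and $\epsilon=1/2$, as in Ref.~\cite{TrM}, $N\eta>1$ holds once $T_L/T_R\ge5.04$. The values $N=100$, $\epsilon=1/2$, $T_L/T_R=10$ of Ref.~\cite{TM07} give $N\eta\simeq9.3$. Both papers used other widths and lower densities.

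The proof occupies Secs.~\ref{sec:limit} to \ref{sec:finite}. We construct the orbit and solve its tangent dynamics at $\ell=0$, and then continue it to $\ell>0$.

\section{Equilibrium Results and the Close-Packed Limit}\label{sec:limit}

For $\epsilon=0$ the system is a semi-dispersing billiard. With respect to the Liouville measure, the mean sum of its positive exponents equals the mean trace of the curvature operator of the unstable wave fronts \cite{Ch}. This operator is non-negative, and it is nonzero after a collision between disks. The isolated system therefore has a positive exponent for every $\ell>0$. We use this fact only for comparison.

Near close packing the configuration space is almost a polytope \cite{SW}. Write the position of disk $i$ as
\[
\mathbf q_i=(i-1)(\cos\alpha,\sin\alpha)+\ell\,\mathbf r_i ,
\]
and measure time by $s=t/\ell$, so that $\dot{\mathbf r}_i\equiv d\mathbf r_i/ds=\mathbf p_i$. Each disk is close to two periodic images of each neighbour. With $\mathbf n^\pm=(\cos\alpha,\pm\sin\alpha)$, the exact constraints are
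\begin{equation}\label{contact}
\mathbf n^\pm\!\cdot(\mathbf r_{i+1}-\mathbf r_i)+\frac\ell2\,|\mathbf r_{i+1}-\mathbf r_i|^2\ge0,\qquad r_{1x}\ge0,\qquad 1-r_{Nx}\ge0 .
\end{equation}
No other contact is possible for bounded $\mathbf r_i$ and small $\ell$. The collision normals are $\mathbf n^\pm+\ell(\mathbf r_{i+1}-\mathbf r_i)$. Both the constraints and the collision laws are thus smooth in $\ell$ at $\ell=0$.

Now set $\ell=0$ and $L_y=\sqrt2$, so that $\mathbf n^+$ and $\mathbf n^-$ are orthogonal. Define
\begin{equation}
X_i=\tfrac12(r_{ix}+r_{iy}),\qquad X_{1-i}=\tfrac12(r_{iy}-r_{ix}),\qquad i=1,\dots,N,
\end{equation}
and extend these by $X_{j+2N}=X_j+1$. The constraints (\ref{contact}) become
\[
G_j\equiv X_{j+1}-X_j\ge0,\qquad\text{with}\quad G_0=r_{1x},\quad G_N=1-r_{Nx}.
\]
This elementary change of variables turns the disks into $2N$ hard points on a ring of unit length. Disk $i$ consists of the points $i$ and $1-i$. We call points $1,\dots,N$ the upper arc and points $1-N,\dots,0$ the lower arc. Bond $j$ joins points $j$ and $j+1$, and it \emph{fires} when they collide.

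A collision between disks exchanges the velocities of two points, as for equal hard rods \cite{Jep}. Bonds $0$ and $N$ are the left and right walls. When one of them fires, the sum of the two velocities is conserved, and their closing speed $u$ is replaced by the separation speed $u'$ of Eq.~(\ref{wall}).

\section{The Steady State and its Temperature Profile}\label{sec:state}

\subsection{Velocities}

Give each point a \emph{colour} $c_j\in\{+1,0,-1\}$, and let
\begin{equation}\label{vel}
\dot X_j=h\,(c_j+\eta/2)\quad\text{on the upper arc},\qquad
\dot X_j=h\,(c_j-\eta/2)\quad\text{on the lower arc}.
\end{equation}
We look for a motion in which every collision exchanges two colours. Within an arc this is the elastic rule. At the left wall we use only the exchange $(+1,-1)\to(-1,+1)$. At the right wall we use $(+1,0)\to(0,+1)$ and $(0,-1)\to(-1,0)$. The sum of the velocities is conserved in each case, and the speeds are
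\begin{equation}\label{speeds}
\text{left: } u=h(2-\eta),\ \ u'=h(2+\eta);\qquad
\text{right: } u=h(1+\eta),\ \ u'=h(1-\eta).
\end{equation}
Equation (\ref{wall}) therefore requires
\[
2\eta h=\epsilon\,[\,p_L-(2-\eta)h\,],\qquad -2\eta h=\epsilon\,[\,p_R-(1+\eta)h\,].
\]
The values of $h$ and $\eta$ in Eq.~(\ref{params}) solve these two equations.

\subsection{Collision times}

Let $\Theta$ be the period in the time $s$. All times in this subsection are in units of $\Theta$. Define
\begin{equation}
\tau_\pm=\frac12-\frac\eta4\pm\frac1{4N},\qquad
\chi=\frac12+\frac1{2N\eta},\qquad
\mu=\frac{(1-\eta)(1-\chi)}2,\qquad
\nu=\frac{(1+\eta)\chi}2,
\end{equation}
and $t_*=(N-1)\tau_++\mu$. The condition $1/N<|\eta|<1$ gives
\[
0<\tau_\pm<1,\qquad 0<\nu<\chi<1-\mu<1 .
\]
Since $\mu+\nu=\frac12+\frac1{2N}$ and $\tau_+-\tau_-=\frac1{2N}$, we have
\begin{equation}\label{match}
t_*+\nu=(N-1)\tau_-+1 .
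\end{equation}

The colours are assigned, with period one, as follows. Here $1\le j\le N-1$, and point $N+1$ is the same as point $1-N$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Point & Colour $+1$ & Colour $0$ & Colour $-1$\\
\hline
$j$ & $((j-1)\tau_+,\ j\tau_+)$ & never & otherwise\\
$1-j$ & otherwise & never & $((j-1)\tau_-,\ j\tau_-)$\\
$N$ & $(t_*-\mu,\ t_*)$ & $(t_*,\ t_*+\chi)$ & otherwise\\
$N+1$ & $(t_*,\ t_*+\nu)$ & otherwise & $(t_*+\nu,\ t_*+\chi)$\\
\hline\hline
\end{tabular}
\end{center}
Thus bond $j$ fires at time $j\tau_+$ and bond $-j$ at time $j\tau_-$, for $0\le j\le N-1$. Bond $N$ fires twice, at $t_*$ and at $t_*+\chi$. Equation (\ref{match}) makes the last row consistent with the firing of bond $1-N$. Every change of colour is an exchange of the allowed kind, with the larger colour arriving from the left.

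We now check that this schedule is a trajectory. In units of $h$, the mean velocities for the four rows are
\[
2\tau_+-1+\frac\eta2,\qquad 1-2\tau_--\frac\eta2,\qquad 2\mu-(1-\chi)+\frac\eta2,\qquad 2\nu-\chi-\frac\eta2 .
\]
Each equals $1/(2N)$. All the gaps are therefore periodic, and the common drift is removed by a boost in $y$. We choose the integration constant of each gap so that it vanishes when its bond fires. For bond $N$ this is consistent, since $G_N$ changes by $h\Theta(2\nu-\chi-\eta\chi)=0$ between $t_*$ and $t_*+\chi$.

Between two consecutive firings of a bond, its left point is struck only from the left and its right point only from the right. The gap is therefore concave on that interval. It vanishes at both ends and has positive initial slope, so it is strictly positive in between. Hence the prescribed collisions occur and no others do. The sum of the gaps is constant and proportional to $\Theta$, and we choose $\Theta$ so that it equals one.

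We also need the collisions of any one disk to be at different times. For disk $N$ they occur at $t_*$ plus $0$, $\nu$, $\chi$ and $1-\mu$, which are distinct. For disk $i\le N-1$ they occur at $(i-1)\tau_\pm$ and $i\tau_\pm$; when $i=1$, the two zeros are the same wall collision. The differences between distinct events are, up to sign,
\[
\tau_\pm,\qquad \frac{i}{2N},\qquad \frac{i-1}{2N}\ \ (i\ge2),\qquad \frac{2N-N\eta\pm(2i-1)}{4N}.
\]
None is an integer, because $N\eta$ is not an odd integer.

\subsection{Carriers}\label{sec:carriers}

Follow each colour through the collisions that exchange it, and call the resulting world line a \emph{carrier}. At each integer time $m$, a $+1$ carrier and a $-1$ carrier leave the left wall together.

The $-1$ carrier reaches point $1-N$ at time $m+(N-1)\tau_-$. By Eq.~(\ref{match}), it meets the single $0$ carrier at the right wall at time $m-1+t_*+\chi$. It leaves point $N$ at time $m+(N-1)\tau_+$ and then spends $1-\tau_+$ on each of the other $N-1$ upper points. It returns to the left wall at time $m+N-1$.

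The $+1$ carrier meets the $0$ carrier at time $m+t_*$, which is the next firing of the right wall. It leaves point $N+1$ at time $m+1+(N-1)\tau_-$ and then spends $1-\tau_-$ on each of the other $N-1$ lower points. It returns at time $m+N$.

In one circuit the $+1$ carrier travels a distance $h\Theta[N+\frac\eta2(2t_*-N)]$. This must equal the length of the ring plus the drift $h\Theta/2$. Substituting
\[
t_*=\frac N2-\frac{N\eta}4-\frac1{4N\eta}
\]
gives $\Theta=1/(h\Lambda)$. By Eq.~(\ref{speeds}), the left wall supplies the energy $4\eta h^2$ per period. These are the leading terms in Eq.~(\ref{TJ}).

In the centre of mass frame, every disk $i\le N-1$ has mean kinetic energy
\[
4h^2\big[\tau_+(1-\tau_+)+\tau_-(1-\tau_-)\big]=h^2\Big(2-\frac{\eta^2}2-\frac1{2N^2}\Big).
\]
The temperature profile is flat, and the transport is ballistic.

\section{Non-Equilibrium Lyapunov Exponent Spectrum}\label{sec:spectrum}

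\subsection{Tangent dynamics}

Attach the perturbations $\delta X$ and $\delta\dot X$ to the carriers. Carriers pass through each other freely at elastic collisions, so both perturbations are unaffected there.

At a wall, increasing the gap by $\delta G$ delays the collision by $\delta G/u$. The gap after the collision then changes by $-(u'/u)\,\delta G$. By Eq.~(\ref{wall}), $\delta\dot G$ is multiplied by $-(1-\epsilon)$. The sums of the perturbations of the two points are unchanged. Since the carriers exchange places, their two perturbations are multiplied by
\begin{equation}
K(b)=\frac12\begin{pmatrix}1+b&1-b\\1-b&1+b\end{pmatrix},
\end{equation}
where $b=u'/u$ for $\delta X$ and $b=1-\epsilon$ for $\delta\dot X$.

Free flight feeds $\delta\dot X$ into $\delta X$, but nothing feeds back. The tangent map over one period is therefore block triangular. Its eigenvalues, the Floquet multipliers, are those of a position block and those of a momentum block, each of size $2N$.

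In either block, let $\xi^+_m$ and $\xi^-_m$ be the values on the two carriers that arrive at the left wall at time $m$. Let $\xi^0_m$ be the value on the $0$ carrier just before this pair meets it. The order of events in Sec.~\ref{sec:carriers} gives
\begin{equation}\label{rec}
\begin{pmatrix}\xi^+_{m+N}\\ \xi^-_{m+N-1}\\ \xi^0_{m+1}\end{pmatrix}
=F\begin{pmatrix}\xi^+_{m}\\ \xi^-_{m}\\ \xi^0_{m}\end{pmatrix},
\qquad F=K_{+0}(b_R)\,K_{-0}(b_R)\,K_{+-}(b_L).
\end{equation}
The subscripts on $K$ show the two entries on which it acts. Every factor is invertible, so solutions of the block correspond one to one with solutions of Eq.~(\ref{rec}), and one period is the shift $m\to m+1$. The characteristic polynomial of the block is therefore
\begin{equation}\label{det}
D(z)=\det\big[\operatorname{diag}(z^N,z^{N-1},z)-F\big].
\end{equation}

\subsection{Position exponents}

By Eq.~(\ref{speeds}), the position block has
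\[
b_L=\frac{2+\eta}{2-\eta},\qquad b_R=\frac{1-\eta}{1+\eta}.
\]
Its matrix $F$ fixes $(1,1,1)^{\mathsf T}$. It also fixes the vector of incoming velocities, $h(1-\frac\eta2,\,-1+\frac\eta2,\,\frac\eta2)^{\mathsf T}$. This is because $K(u'/u)$ maps incoming velocities to outgoing ones, and each carrier recovers its velocity after two wall collisions.

Both fixed vectors are orthogonal to the vector $g$ below, so $F-\mathbb 1$ has rank at most one. Applying the three factors of $F$ to $(0,0,1)^{\mathsf T}$ gives $(1+\eta)^{-2}\,(\eta,\ \eta(1+\eta),\ 1)^{\mathsf T}$. This determines
\begin{equation}\label{rankone}
F=\mathbb 1-\kappa fg^{\mathsf T},\qquad
f=\begin{pmatrix}1\\1+\eta\\-2-\eta\end{pmatrix},\quad
g=\begin{pmatrix}1\\1-\eta\\-2+\eta\end{pmatrix},\quad
\kappa=\frac{\eta}{(1+\eta)^2(2-\eta)} .
\end{equation}
The formula for the determinant of a rank-one update now gives
\[
D(z)=(z^N-1)(z^{N-1}-1)(z-1)\left[1+\frac{\kappa}{z^N-1}+\frac{\kappa(1-\eta^2)}{z^{N-1}-1}+\frac{\kappa(4-\eta^2)}{z-1}\right].
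\]
Using $\frac1{Z-1}=\frac12\big(\frac{Z+1}{Z-1}-1\big)$ and $2/\kappa=4/\eta+6-2\eta^2$, this becomes
\begin{equation}\label{Dq}
D(z)=\frac\kappa2\,(z^N-1)(z^{N-1}-1)(z-1)\Big[S(z)+\frac4\eta\Big].
\end{equation}

The three coefficients in $S$ are positive, and $N$ and $N-1$ are coprime. So $S$ has a simple pole at every $N$th and every $(N-1)$th root of unity. It follows that $D$ has exactly a double zero at $z=1$ and does not vanish at the other poles. The double zero belongs to the translations in $y$ and in time. The remaining $2N-2$ multipliers are the roots of Eq.~(\ref{pos}).

They can be located by the positive-real argument of network theory. Since
\[
\operatorname{Re}\frac{Z+1}{Z-1}=\frac{|Z|^2-1}{|Z-1|^2},
\]
the real part of $S(z)$ has the sign of $|z|-1$. At a root it equals $-4/\eta$. Hence \emph{all these multipliers lie strictly inside the unit circle if $\eta>0$, and strictly outside it if $\eta<0$.}

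\subsection{Momentum exponents}

The momentum block has $b_L=b_R=1-\epsilon$. Expanding the $3\times3$ determinant (\ref{det}) gives the left side of Eq.~(\ref{mom}).

The symmetric matrix $K(1-\epsilon)$ has eigenvalues $1$ and $1-\epsilon$. It strictly shortens any vector whose two entries differ. Suppose that $D(z)=0$ with $|z|\ge1$. Then $Fv=\operatorname{diag}(z^N,z^{N-1},z)\,v$ for some $v\ne0$, and so $|Fv|\ge|v|$. None of the three factors of $F$ can have shortened the vector. This forces $v\propto(1,1,1)^{\mathsf T}$ and then $z=1$.

The sum of the squared velocity perturbations never increases, so the multiplier $1$ has no Jordan block. It is therefore simple, and it belongs to the boost in $y$. The other $2N-1$ momentum multipliers lie strictly inside the unit circle.

\subsection{Continuation to positive free length}\label{sec:finite}

We now restore the curvature of the disks and allow the width to vary. Describe each disk by its current straight line, $(\mathbf r_i-s\mathbf p_i,\ \mathbf p_i)$, which changes only when that disk collides.

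On the orbit of Sec.~\ref{sec:state}, each collision is a simple zero of one of the functions in Eq.~(\ref{contact}). No other constraint involving the same disks is active at that moment. By the implicit function theorem, the collision defines a smooth map on nearby lines of the one or two disks involved. The map is also smooth in $(\ell,\alpha,\epsilon,p_L,p_R)$.

A small perturbation preserves the order of the collisions of each disk and creates no new collisions. It may reorder collisions that involve disjoint sets of disks, but their maps commute. Starting from an instant at which no collision occurs, the flow over a time close to $\Theta$ is thus a fixed composition of $2N+1$ smooth maps.

Impose $\sum_i r_{iy}=\sum_i p_{iy}=0$, and take a section transverse to the flow at that instant. The return map acts in $4N-3$ dimensions and is jointly smooth in the point and the parameters. At $\ell=0$, $\alpha=\pi/4$ it has a fixed point. The eigenvalues of its derivative there are the multipliers found above, with the three symmetry multipliers equal to $1$ removed. None has modulus one. None is zero, since each $K$ is invertible.

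The implicit function theorem continues the fixed point to all nearby parameters. The multipliers, the scaled period and the energy supplied per period vary continuously. For $\ell>0$ the fixed point is a periodic orbit of the original disks, and its period is $\ell$ times the scaled period. This proves (i), (ii) and the count of signs in (iii).

For $\eta>0$ the derivative has spectral radius below one. In a suitable norm, the return map is then a contraction of a ball about the fixed point. The flow lines through this ball, together with their translates and boosts in $y$, fill an open subset of the full phase space. This completes the proof of the Theorem. \hfill$\square$

\subsection{Dependence on the heat current}

Eliminating $h$ from Eq.~(\ref{TJ}) gives every nonzero exponent in terms of the current:
\begin{equation}\label{law}
\lambda=\left(\frac{\Lambda^2J}{4\eta\,\ell^2}\right)^{1/3}\big[\ln|z|+o(1)\big].
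\end{equation}
The roots $z$ depend only on $N$, $\epsilon$ and $p_L/p_R$. Equation (\ref{law}) replaces Eq.~(\ref{rule}) in this steady state. For $\eta>0$ the largest exponent is zero, whereas it is positive in the isolated system of the same width and density. No positive factor $R_J$ can relate the two spectra.

The cube root is exact at fixed $\ell>0$. Multiplying all momenta, including $p_L$ and $p_R$, by a constant only changes the unit of time. The exponents are multiplied by that constant and $J$ by its cube.

This also settles the limit in which only the hot reservoir is heated. Suppose that $N\epsilon/(2-\epsilon)$ exceeds one and is not an odd integer, as is the case for $N=40$ and $\epsilon=1/2$. The Theorem then applies at $(p_L,p_R)=(1,0)$ and nearby. Fix an admissible $\ell$ and $L_y$, fix $p_R$, and let $p_L\to\infty$. By scaling and continuity, the orbit remains attracting, $J\to\infty$, and each nonzero exponent satisfies
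\[
\lambda^{(j)}/J^{1/3}\longrightarrow-C_j,\qquad 0<C_j<\infty .
\]
Thus the state persists at arbitrarily large currents, and the power there is $1/3$ rather than $1/2$.

\section{Non-Equilibrium Covariant Lyapunov Modes}

At $\ell=0$ the covariant vectors of the position block have $\delta\mathbf p=0$. By Eqs.~(\ref{rec}) and (\ref{rankone}), the one belonging to a root $z$ of Eq.~(\ref{pos}) is
\begin{equation}
(\xi^+_m,\ \xi^-_m,\ \xi^0_m)=z^m\left(\frac1{z^N-1},\ \frac{1+\eta}{z^{N-1}-1},\ -\frac{2+\eta}{z-1}\right).
\end{equation}
Each carrier transports its displacement unchanged from wall to wall, so these vectors are superpositions of travelling waves. When $z$ is complex, the real and imaginary parts span a covariant plane with a doubly degenerate exponent.

The long waves can be found explicitly. Fix $\eta$ and a mode number $n\ge1$, and let $N$ be large. Put $z=e^\zeta$ and $N\zeta=2\pi in+k\zeta$. Equation (\ref{pos}) becomes
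\[
\coth\frac{k\zeta}2+(1-\eta^2)\coth\frac{(k-1)\zeta}2+(4-\eta^2)\coth\frac\zeta2=-\frac4\eta .
\]
After multiplication by $\zeta/2$, this reads
\[
W(k)+\frac{2\zeta}\eta+O(\zeta^2)=0,\qquad W(k)=\frac1k+\frac{1-\eta^2}{k-1}+4-\eta^2 .
\]
Let $w=\sqrt{5-\eta^2}$. The function $W$ has two simple zeros,
\[
k_\pm=\frac1{\pm w-1},\qquad W'(k_\pm)=-\frac{2w(w\mp1)^2}{w\mp2}.
\]
The implicit function theorem gives $k=k_\pm+B_\pm\zeta+O(\zeta^2)$, with $B_\pm=-2/[\eta W'(k_\pm)]$. Substitution in $N\zeta=2\pi in+k\zeta$ yields
\begin{equation}\label{steps}
\ln z=\frac{2\pi in}{N-k_\pm}-\frac{4\pi^2n^2B_\pm}{N^3}+O(N^{-4}),\qquad
B_\pm=\frac{w\mp2}{\eta\,w\,(w\mp1)^2}.
\end{equation}

For each $n$ there are therefore two oscillating modes with slightly different frequencies, and each gives a doubly degenerate step. The step heights are quadratic in $n$, whereas those observed at equilibrium are linear \cite{EFPZ}. For $\eta>0$ all of these modes decay. The attracting state has no unstable subspace, so the conjugate pairs of stable and unstable manifolds whose angles were studied in Ref.~\cite{TrM} are absent from it.

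\section{Properties of the Steady State out of Equilibrium}

\subsection{The need for a heat current}

The walls damp momentum perturbations even when $T_L=T_R$, so one might suspect that the coupling alone produces the stability. We show that it cannot do so in the close-packed limit, at any width.

At $\ell=0$ all the constraints in Eq.~(\ref{contact}) are flat. A collision between disks acts on $\delta\mathbf r$ by a reflection, and a wall collision multiplies one component of $\delta\mathbf r$ by $-u'/u$. The tangent map is again block triangular. For any periodic orbit with regular collisions, the sum $\Sigma$ of the position exponents is therefore the sum of $\ln(u'/u)$ over wall collisions, per unit time.

Let $p_L,p_R>0$. By Eq.~(\ref{wall}), $u'$ lies between $u$ and $p_I$. Hence
\[
\ln\frac{u'}u-\frac{u'^2-u^2}{2T_I}=\int_u^{u'}\Big(\frac1v-\frac v{p_I^2}\Big)\,dv\ \ge\ 0,
\]
because the integrand has the same sign as $u'-u$. The quantity $(u'^2-u^2)/2$ is the energy supplied by the wall. Summing over one period gives
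\begin{equation}\label{clausius}
\Sigma\ \ge\ -J\Big(\frac1{T_R}-\frac1{T_L}\Big).
\end{equation}

Volumes in position space thus contract no faster than entropy is produced in the reservoirs. Linear stability requires $\Sigma<0$, and so it requires $J(T_L-T_R)>0$. In particular, at $\ell=0$ no periodic orbit is linearly stable if the temperatures are equal or the current vanishes.

\subsection{Coexistence and robustness}

Let $T_L>4T_R$, $N\eta>1$ and $\epsilon<2/3$. The Theorem can also be applied to the mirror image of the channel, with $p_L$ and $p_R$ exchanged. The parameter is then
\[
\eta^*=\frac{\epsilon}{2-\epsilon}\,\frac{p_R-2p_L}{p_L+p_R},\qquad -1<\eta^*<-\eta .
\]
Away from the resonances, this gives a second orbit of the same system. It also carries heat from the hot wall to the cold wall, but it has $2N-2$ positive exponents. The two orbits differ in which wall is struck twice per period. The number of unstable directions is therefore not determined by the density and the reservoirs.

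The attracting state also survives some randomness in the reservoirs. The return map of Sec.~\ref{sec:finite} remains a contraction of a fixed ball if each wall collision uses its own value of $p_I$, taken from a sufficiently small interval. Trajectories in that ball which are driven by the same sequence of values converge to one another, up to a shift in time.

\section{Conclusion}

We have proved that the QOD system with deterministic thermal walls can settle, from an open set of initial conditions, into a heat conducting state with no positive Lyapunov exponent. This happens for arbitrarily many disks, for arbitrarily weak wall coupling, and at arbitrarily large currents. Equations (\ref{pos}), (\ref{mom}) and (\ref{law}) give the complete spectrum in the close-packed limit, and Eq.~(\ref{steps}) gives its long-wave position modes. Equation (\ref{clausius}) shows that in this limit the stability requires a heat current. A heat current therefore need not merely rescale the equilibrium spectrum and open the angles between conjugate manifolds. It can remove the unstable manifold altogether.

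The Theorem is limited to widths near $\sqrt2$ and to sufficiently small free length. We have not estimated the size of the basin or the dependence of $\ell_0$ on $N$, so no claim is made about the thermodynamic limit at fixed density. Chaotic attractors may coexist with the periodic one. The width $1.15$ and density $0.8$ of Ref.~\cite{TrM} are not covered, and Eq.~(\ref{rule}) remains a description of those simulations. What the Theorem excludes is its validity for all steady states of the model.

\end{document}
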